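# Kesten's theorem in the critical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recursion $X_n=A_nX_{n-1}+\mathbf b_n$ in $\mathbb R^d$, and asymptotically linear random maps, when the top Lyapunov exponent is zero. We assume only second logarithmic moments. For strongly irreducible proximal matrices, and for nonnegative matrices under Kesten's positivity and nonarithmeticity conditions, the dilations of every invariant Radon measure converge to a product measure $\Lambda\otimes dr/r$. Without proximality, we prove recurrence and, for a class containing the affine recursions, uniqueness of the invariant measure, a pathwise ergodic theorem and a local limit theorem.

## 1. Introduction

### 1.1 Previous results

When the top Lyapunov exponent is negative, Kesten's theorem [Ke] gives the exact power tail of the stationary law. When it is zero, the stationary object is an infinite Radon measure $\nu$, expected to behave like $dr/r$ at infinity. The best previous results are as follows.

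* **Scalars and similarities.** For scalar $A$, Babillot, Bougerol and Élie [BBE] proved existence and uniqueness of $\nu$ and a limit theorem for occupation times. Brofferio [Br] found the speed of local contraction, and local limit theorems under stronger assumptions go back to Le Page and Peigné [LP]. Exact tails for scalars and similarities are in [Bu, BBD, Ko]. Brofferio and Buraczewski [BB] obtained the exact tail for asymptotically linear maps of the line with $2+\varepsilon$ logarithmic moments.
* **Nonnegative matrices.** Under exponential moments and uniform comparability of the entries, Brofferio, Peigné and Pham [BPP] proved existence and uniqueness, and bounded the mass of annuli by a slowly varying function. Grama, Mentemeier and Xiao [GMX] replaced this function by constant upper and lower bounds. They left the existence of the limit open.
* **Invertible matrices.** Aoun, Brofferio and Peigné proved recurrence for strongly irreducible matrices with exponential moments [ABP1]. In the proximal case they proved local contraction under second moments, and uniqueness under exponential moments [ABP2]. To my knowledge the tail was unknown.

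### 1.2 Setting

Let $\mathcal C$ be $\mathbb R^d$ or $\mathbb R_+^d$, with the Euclidean norm. Put $\mathcal C_*=\mathcal C\setminus\{0\}$ and $\mathbb S=\{x\in\mathcal C:|x|=1\}$.

Let $(\Psi_n,A_n,B_n)_{n\ge1}$ be i.i.d. copies of $(\Psi,A,B)$. Here $A$ is a matrix, $B\ge0$, and $\Psi:\mathcal C\to\mathcal C$ is jointly measurable in $x$ and in a standard Borel random parameter. We assume one of the following, where $\Gamma$ is the semigroup generated by the support of $A$ within the indicated class of matrices.

* **(I)** $\mathcal C=\mathbb R^d$, $A$ is invertible, and $\Gamma$ is strongly irreducible: it preserves no finite union of proper nonzero subspaces.
* **(P)** $\mathcal C=\mathbb R_+^d$, $A$ is nonnegative with no zero column, and $\Gamma$ contains a matrix with positive entries.
* **(S)** $\mathcal C=\mathbb R^d$ and $A$ is a nonzero multiple of an orthogonal matrix.

Write
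$$X_n^x=\Psi_n\circ\dots\circ\Psi_1(x),\qquad M_{k,n}=A_n\cdots A_{k+1},\qquad M_n=M_{0,n},$$
$$S_n=\log\|M_n\|,\qquad I_n=-\min_{0\le k\le n}S_k,$$
$$\ell=\ell(A)=\max_{x\in\mathbb S}\big|\log|Ax|\big|,\qquad L=1+\ell+\log^+B.$$
The transition operators are $Pf(x)=\mathbb Ef(\Psi x)$ and $Qf(x)=\mathbb Ef(Ax)$. Throughout we assume:

* **(H1)** $|\Psi x-Ax|\le B(1+|x|^\alpha)$ for all $x\in\mathcal C$, for a fixed $\alpha\in[0,1)$.
* **(H2)** $\mathbb EL^2<\infty$.
* **(H3)** $\mathbb ES_n/n\to0$, and some element of $\Gamma$ has spectral radius different from $1$.

We call $\Gamma$ *proximal* if it contains a matrix with a simple dominant eigenvalue. In the proximal case (I) with $d\ge2$, the second part of (H3) is automatic [GL, §2]. "Invariant" means $P$-invariant unless stated otherwise. A measure on $\mathbb S$ is *stationary* if it is invariant for the chain $x\mapsto Ax/|Ax|$.

Section 2 shows that $\sigma^2=\lim\operatorname{Var}(S_n)/n$ exists and is positive. It also constructs a continuous function $u$ on $\mathcal C_*$ with $Qu=u$ and $u(e^sx)=u(x)+s$. For a function $W$ on $\mathcal C_*$, put
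$$\hat W(x)=\min(\log^+|x|,1)\,W(x),\qquad \hat W(0)=0.$$

### 1.3 Results

**Theorem 1.** There is a ball that $(X_n^x)$ visits infinitely often almost surely, for every $x$. If $\Psi$ is continuous, a nonzero invariant Radon measure exists. Every invariant Radon measure $\nu$ satisfies $\sup_R\nu\{R\le|x|\le eR\}<\infty$ and
$$\lim_{R\to\infty}\frac{\nu\{|x|\le R\}}{\log R}=c_\nu:=\frac2{\sigma^2}\int(P\hat u-\hat u)\,d\nu .$$
Moreover, $c_\nu>0$ if and only if $\nu$ has unbounded support.

**Theorem 2 (critical Kesten theorem).** Assume (I) with $\Gamma$ proximal, or (P). If $d=1$ or (P) holds, assume also that the logarithms of the spectral radii of the elements of $\Gamma$ generate a dense subgroup of $\mathbb R$; in case (P), use only the elements with positive entries.

Then for every invariant Radon measure $\nu$ there is a stationary measure $\Lambda$ on $\mathbb S$, of mass $c_\nu$, such that
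$$\lim_{R\to\infty}\int f(x/R)\,\nu(dx)=\int_{\mathbb S}\int_0^\infty f(r\theta)\,\frac{dr}r\,\Lambda(d\theta)\qquad(f\in C_c(\mathcal C_*)).\tag{1.1}$$
For $0<a<b$ and every $z\ne0$ (with positive coordinates in case (P)),
$$\lim_{R\to\infty}\nu\{x:aR<\langle x,z\rangle\le bR\}=\Lambda\{\theta:\langle\theta,z\rangle>0\}\,\log(b/a).\tag{1.2}$$

The last theorem uses two further conditions.

* **(Lip)** $\alpha=0$, and almost surely $|X_n^x-X_n^{x'}|\le\|M_n\|\,|x-x'|$ for all $n,x,x'$.
* **(U)** No nonempty compact set $K$ satisfies $\Psi(K)\subset K$ almost surely.

Affine maps satisfy (Lip), and for them (U) means that there is no common fixed point (Section 10). Maps of the line with Lipschitz constant $|A|$ and $\alpha=0$ also satisfy (Lip).

**Theorem 3.** Assume (Lip) and (U). Neither proximality nor nonarithmeticity is needed.

(a) The nonzero invariant Radon measure $\nu$ is unique up to a scalar, and $c_\nu>0$. Normalize it by $c_\nu=1$.

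(b) For every $x\in\mathcal C$ and $f\in C_c(\mathcal C)$, almost surely $I_n\to\infty$,
$$\log^+|X_n^x|=S_n+(1+o(1))I_n,\qquad\text{and}\qquad \frac1{I_n}\sum_{k<n}f(X_k^x)\to\frac2{\sigma^2}\,\nu(f).$$

(c) For every $x\in\mathcal C$ and $f\in C_c(\mathcal C)$,
$$\lim_{n\to\infty}\sqrt n\;\mathbb Ef(X_n^x)=\sqrt{\frac2{\pi\sigma^2}}\;\nu(f).$$

Part (b) gives local contraction with a rate: $\|M_n\|/(1+|X_n^x|)=e^{-(1+o(1))I_n}$. Together with Lemma 2.4, it also gives convergence of $\log^+|X_{\lfloor nt\rfloor}^x|/\sqrt n$ to reflected Brownian motion, and a half-normal limit for occupation times.

**What is new.** Theorem 2 settles the question left open in [GMX], without exponential moments or comparability of entries. It also treats invertible matrices and nonlinear maps. Theorems 1 and 3(a) remove exponential moments from recurrence, and remove both exponential moments and proximality from uniqueness. To my knowledge, Theorem 3(b),(c) are new in cases (I) and (P) for $d\ge2$. The moment order $2$ cannot be lowered (Section 10). I do not prove (1.1) for nonproximal matrices.

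**Method.** We test invariance against truncations of harmonic functions of the linear walk. This bounds $\nu$ and produces conserved quantities that determine its limit. The formula for $c_\nu$ is in the spirit of Goldie [Go]. The same integral is the mean growth of $\log^+|X_n|-S_n$, so its positivity gives contraction. The local limit theorem follows from a self-improving bound on $\sup_xP^n(x,K)$.

**Conventions.** An *envelope* is a bounded, nonincreasing, integrable function $[0,\infty)\to[0,\infty)$. The envelope $\mathcal E$ and the constants $C,c>0$ may change from line to line. By (H2), $t\mapsto\mathbb E[L;L>ct]$ is an envelope. We write $\ell_k,L_k$ for the values of $\ell,L$ at step $k$.

## 2. Products of random matrices

We start with an inequality of Fuk–Nagaev type.

**Lemma 2.1.** Let $(\xi_j)$ be adapted, with nonpositive conditional means and uniformly bounded conditional second moments. For $\epsilon,\delta>0$ and $k\le n$,
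$$\mathbb P\Big(\sum_{j\le k}\xi_j\ge\epsilon n,\ \max_{j\le k}\xi_j\le\delta n\Big)\le C_\delta\, n^{-\epsilon/(2\delta)}.$$

*Proof.* Put $\theta=\log n/(2\delta n)$. The conditional expectation of $e^{\theta\min(\xi_j,\delta n)}$ is at most $1+C\theta^2\sqrt n$. The product of $n$ such factors is bounded. Apply Markov's inequality. ∎

In case (I), let $\mathcal Z$ be the closure of $\{g/\|g\|:g\in\Gamma\cup\{\mathrm{Id}\}\}$, and let $p$ be the least rank in $\mathcal Z$. Thus $p=1$ in the proximal case. Denote singular values by $s_j$ and Lyapunov exponents by $\lambda_j$, with $s_{d+1}=0$ and $\lambda_{d+1}=-\infty$. By compactness, $s_p\ge c_0>0$ on $\mathcal Z$.

We use two classical consequences of strong irreducibility, due to Furstenberg and to Guivarc'h and Raugi [BL, Ch. III]:

* $m^{-1}\mathbb E\log|M_mx|\to\lambda_1=0$ uniformly on $\mathbb S$, and likewise for $M_m^T$;
* $\lambda_{p+1}<\lambda_1$.

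**Lemma 2.2.** In case (I) there are $\epsilon,\delta\in(0,1/10]$ such that the event
$$\mathcal G_n(x,Z)=\{\|M_n\|\le e^{\epsilon n},\ s_{p+1}(M_n)\le e^{-10\epsilon n},\ |ZM_nx|\ge e^{-4\epsilon n}\}$$
satisfies
$$\mathbb P\Big(\mathcal G_n(x,Z)^c,\ \max_{k\le n}\ell_k\le\delta n\Big)\le Cn^{-5}$$
uniformly in $x\in\mathbb S$ and $Z\in\mathcal Z$. If $p=1$, then $Z$ may be any linear map of norm one.

*Proof.* Put $\epsilon=\min(1,|\lambda_{p+1}|)/(20d)$. Choose a unit vector $z$ such that $\|ZM\|\ge|M^Tz|$ for all $M$. Consider the inequalities
$$\|M_n\|\le e^{\epsilon n},\quad \|\wedge^{p+1}M_n\|\le e^{(\lambda_{p+1}+\epsilon)n},\quad |M_nx|\ge e^{-\epsilon n},\quad |M_n^Tz|\ge e^{-\epsilon n},\tag{2.1}$$
omitting the second if $p=d$.

Cut the product into blocks of a fixed length $m$. The logarithms of the first two quantities are bounded above by sums of i.i.d. block terms. The logarithms of the last two are sums of block increments, whose conditional means are controlled by the first classical fact. For $M_n^Tz$, read the blocks in reverse order.

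For large $m$, the means use at most $\epsilon n/4$ of the permitted error. If all $\ell_k\le\delta n$, each block, including the incomplete one, contributes at most $dm\delta n$ in absolute value. For small $\delta$, Lemma 2.1 therefore bounds by $Cn^{-5}$ the probability that all $\ell_k\le\delta n$ and (2.1) fails.

Assume (2.1), with $n$ large, and write $M=M_n$. Then
$$s_{p+1}(M)\le\|\wedge^{p+1}M\|/(c_0\|M\|)^p\le e^{-10\epsilon n}.$$
Let $\Pi$ be the orthogonal projection onto the first $p$ right singular directions of $M$. Since $\|M-M\Pi\|\le e^{-10\epsilon n}$, we have
$$|\Pi x|\ge\tfrac12e^{-2\epsilon n},\qquad s_p(ZM\Pi)\ge c_0\|ZM\|-e^{-10\epsilon n}\ge\tfrac12c_0e^{-\epsilon n}.$$
As $\Pi$ has rank $p$, it follows that $|ZMx|\ge s_p(ZM\Pi)|\Pi x|-e^{-10\epsilon n}\ge e^{-4\epsilon n}$. ∎

Put $b_0=1$ and $b_n=\sup_{x,Z}\mathbb P(\mathcal G_n(x,Z)^c)$. Then $b_n\le Cn^{-5}+n\mathbb P(\ell>\delta n)$, so $\sum b_n<\infty$.

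The next estimate is a form of the "reverse norm control" of [ABP1]. In the proximal invertible case, estimates of this strength were obtained by Péneau [Pe] by a different method.

**Proposition 2.3.** There is a continuous nonincreasing function $G$ with $\int_0^\infty tG(t)\,dt<\infty$ such that
$$\mathbb P(|M_Nx|\le e^{-t}\|M_N\|)\le G(t)\qquad(N\ge0,\ x\in\mathbb S,\ t\ge0).$$

*Proof.* Case (S) is trivial.

In case (P), choose $m,c$ so that with positive probability all entries of $M_m$ lie in $[c,1/c]$. Let $\tau$ be the end of the first block $(jm,(j+1)m]$ with this property, and put $Y=\sum_{k\le\tau}\ell_k$. Then $\|Y\|_2\le\|\ell\|_2\sum_k\mathbb P(\tau\ge k)^{1/2}<\infty$. For $x\in\mathbb S$, all coordinates of $M_\tau x$ lie in $[ce^{-Y},e^Y]$. By nonnegativity, $\|M_N\|\le c^{-1}e^{2Y}|M_Nx|$ for $N\ge\tau$. The same bound is immediate for $N<\tau$.

In case (I), take $t=(2\mathbb E\ell+2)n$ with $n\ge1$, and call the event $E$. For $k\le\min(n,N)$, the matrix $Z=M_{k,N}/\|M_{k,N}\|$ is independent of $A_1,\dots,A_k$, and $E\subset\mathcal G_k(x,Z)^c$. Conditioning on the later matrices gives
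$$\mathbb P(E,\ \ell_{k+1}>\delta n)\le b_k\,\mathbb P(\ell>\delta n)\qquad(k<\min(n,N)).$$
It remains to treat the case in which $\ell_k\le\delta n$ for all $k\le\min(n,N)$. If $N\ge n$, Lemma 2.2 gives the bound $Cn^{-5}$. If $N<n$, then $E$ forces $\sum_{k\le N}(\ell_k-\mathbb E\ell)\ge n$, and Lemma 2.1 gives the same bound.

Thus $\mathbb P(E)\le C\mathbb P(\ell>\delta n)+Cn^{-5}$, which is summable after multiplication by $n$. ∎

Note that $t^2G(t)\to0$, and that $tG(t)$ and $\int_t^\infty G$ are bounded by envelopes.

**The harmonic function.** The following construction adapts the formula of Benoist and Quint [BQ]. Let $Z$ be a random matrix, independent of the steps, whose law is a weak limit point of $n^{-1}\sum_{k<n}\mathrm{Law}(M_k/\|M_k\|)$. Then
$$\mathbb P(|Zx|\le e^{-t}|x|)\le G(t)\qquad(x\in\mathcal C_*).\tag{2.2}$$
In particular $ZA\ne0$ almost surely, and $\mathbb E\big(\big|\log\|ZA\|\big|\,\big|\,A\big)\le\ell+C$. Since $M_kA$ has the law of $M_{k+1}$, the matrix $ZA/\|ZA\|$ has the law of $Z$. Define
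$$u(x)=\mathbb E\log|Zx|=\log|x|+O(1).$$
Then $Qu-u$ is the constant $\mathbb E\log\|ZA\|$. By Proposition 2.3, $Q^nu-u=\mathbb ES_n+O(1)=o(n)$. Hence
$$Qu=u,\qquad \mathbb E\log\|ZA\|=0.\tag{2.3}$$

If $t\ge1$ and $|x'-x|\le e^{-t}|x|$, then
$$\mathbb E\big|\log|Zx'|-\log|Zx|\big|\le\mathcal E(t).\tag{2.4}$$
Indeed, the integrand is at most $\sum_{v\in\{x,x'\}}\log(1+2e^{-t}|v|/|Zv|)$. Split according to whether $|v|/|Zv|>e^{t/2}$, and use (2.2).

For completeness we derive the invariance principle; compare [BQ, MS].

**Lemma 2.4.** Put $\zeta_n^x=u(M_nx)-u(x)$. There is $\sigma>0$ such that $\mathbb E(\zeta_n^x)^2/n\to\sigma^2$ uniformly in $x$, and $S_{\lfloor nt\rfloor}/(\sigma\sqrt n)$ converges in law to Brownian motion. Also $\mathbb ES_n^2\le Cn$, and every stationary probability $\Lambda$ satisfies
$$\int\mathbb E(\zeta_1^x)^2\,\Lambda(dx)=\sigma^2.\tag{2.5}$$

*Proof.* The process $\zeta^x$ is a martingale. Proposition 2.3 gives $\|\zeta_n^x-S_n\|_2\le C$ and, by a union bound, $\max_{k\le n}|\zeta_k^x-S_k|=o_{\mathbb P}(\sqrt n)$. In particular $|\mathbb ES_n|\le C$. For every $m$,
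$$\zeta_{jm}^x=\sum_{i<j}\big(\log\|M_{im,(i+1)m}\|-\mathbb ES_m\big)+R_j,$$
where $R_j$ is a martingale with $\mathbb ER_j^2\le Cj$, and $C$ does not depend on $m$ or $x$.

Put $\sigma_m^2=\operatorname{Var}(S_m)/m$. We obtain $\big|\|\zeta_{jm}^x\|_2/\sqrt{jm}-\sigma_m\big|\le C/\sqrt m$. Comparing at time $mm'$ shows that $(\sigma_m)$ is Cauchy, and $j=1$ gives the uniform convergence. The invariance principle follows from Donsker's theorem for the i.i.d. sum, Doob's inequality for $R_j$, and $\max_{k\le n}\ell_k=o_{\mathbb P}(\sqrt n)$, on letting $n\to\infty$ and then $m\to\infty$. Orthogonality of martingale increments gives (2.5).

Suppose $\sigma=0$. By (2.5) and continuity, $u(gx)=u(x)$ for all $g\in\Gamma$ and $x\in\operatorname{supp}\Lambda$. This support spans $\mathbb R^d$ in case (I), and contains a positive vector in case (P). In all three cases $\log\|g\|$ is therefore bounded on $\Gamma$. This contradicts (H3). ∎

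## 3. Comparison with the linear walk

Call a continuous function $W$ on $\mathcal C_*$ *admissible* if $QW=W$, if $W(e^sx)=W(x)+sH(x)$ for some function $H$, and if
$$|W(x')-W(x)|+t|H(x')-H(x)|\le\mathcal E(t)\qquad(x\in\mathbb S,\ |x'-x|\le e^{-t},\ t\ge1).\tag{3.1}$$
By (2.4), $u$ is admissible, with $H=1$.

**Lemma 3.1.** Let $F$ be either a Lipschitz function with compact support in $\mathcal C_*$, or $\hat W$ for an admissible $W$. Put $F_s(x)=F(e^{-s}x)$.

(a) $\big|\log^+|\Psi x|-\log^+|x|\big|\le CL$.

(b) $\mathbb E|F_s(\Psi x)-F_s(Ax)|\le\mathcal E(\log^+|x|)$ uniformly in $s\ge0$. The left side tends to $0$ as $s\to\infty$.

(c) $QF-F$ is continuous on $\mathcal C_*$, and $|QF-F|(x)\le\mathcal E(|\log|x||)$.

*Proof.* Put $t=\log^+|x|$ and $\beta=(1-\alpha)/2$. On $\{L\le\beta t\}$ we have $\beta t\ge1$ and
$$|\Psi x-Ax|\le e^{-\beta t}|Ax|,\qquad |\Psi x|\ge e^{t-L}\ge e^{t/2}.\tag{3.2}$$
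On the complement, $t<L/\beta$. In all cases $\log^+|\Psi x|\le t+2L$. This proves (a).

For (b), note that $|F(v)|\le C(1+\log^+|v|)$. So $\{L>\beta t\}$ contributes at most $C\mathbb E[L;L>\beta t]$.

On $\{L\le\beta t\}$, the vectors $v=e^{-s}Ax$ and $v'=e^{-s}\Psi x$ satisfy $|v'-v|\le e^{-\beta t}|v|$ and $|v|\le e^{2t}$. For compactly supported $F$, this gives $|F(v')-F(v)|\le Ce^{-\beta t}$. For $F=\hat W$, both values vanish if $|v|\le1/2$. Otherwise $|\log|v||\le2t$, and (3.1) gives $|W(v')-W(v)|\le C\mathcal E(\beta t)$. The cutoff adds at most $Ce^{-\beta t}$. The limit as $s\to\infty$ follows by dominated convergence.

In (c), continuity also follows by dominated convergence. For compactly supported $F$, use $|QF(x)|\le C\mathbb P(\ell\ge|\log|x||-C)$. For $F=\hat W$, use $|\hat W(v)|\le C\log^+|v|$ when $|x|\le1$. When $|x|\ge e$, use
$$QF-F=-Q(W-\hat W),\qquad |W-\hat W|(v)\le C(1-\log|v|)^+.$$
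In both ranges the bound is $C\mathbb E(\ell+1-|\log|x||)^+$. ∎

We will also use the identity
$$X_n^x-M_nx=\sum_{k=1}^nM_{k,n}\big(\Psi_k(X_{k-1}^x)-A_kX_{k-1}^x\big).\tag{3.3}$$
With (a), it shows that the $m$-step system satisfies (H1) and (H2) for each fixed $m$. So Lemma 3.1 also holds for that system.

## 4. Recurrence and an a priori bound

The next lemma is of Lamperti type [La]. Its proof is a discrete Tanaka formula.

**Lemma 4.1.** Let $(Y_n)$ be a Markov chain and $V\ge0$ a measurable function. Put $\xi=V(Y_1)-V(Y_0)$ and $D(x)=\mathbb E_x\xi$. Suppose that
$$|D|\le\mathcal E(V),\qquad \sup_x\mathbb E_x\xi^2<\infty,\qquad \mathbb E_x\xi^-\ge2h>0\ \text{ whenever }V(x)\ge t_0.$$

(a) Some set $\{V\le t\}$ is visited infinitely often almost surely, from every starting point.

(b) If an invariant measure $\mu$ is finite on the sets $\{V\le t\}$, then $\sup_t\mu\{t\le V<t+1\}<\infty$. Moreover $\int D\,d\mu\ge0$, with equality if and only if $V$ is $\mu$-essentially bounded.

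*Proof.* By convexity,
$$k_t(x):=\mathbb E_x(t-V(Y_1))^+-(t-V(x))^++\mathbf 1_{\{V(x)<t\}}D(x)\ge0.$$
If $t_0\le t\le V(x)\le t+h$, then $k_t(x)\ge\mathbb E_x\xi^--h\ge h$.

(b) Invariance gives $\int k_t\,d\mu=\int_{\{V<t\}}D\,d\mu$. Put $t_j=t_0+jh$ and $\mu_j=\mu\{t_j\le V<t_{j+1}\}$. Then
$$h\mu_j\le\int_{\{V<t_j\}}D\,d\mu\le C+\sum_{i<j}\mathcal E(t_i)\mu_i.$$
By Gronwall's lemma, $(\mu_j)$ is bounded. Hence $D\in L^1(\mu)$, and letting $j\to\infty$ gives $\int D\,d\mu\ge0$.

If this integral vanishes, then $h\mu_j\le\sum_{i\ge j}\mathcal E(t_i)\mu_i$ for every $j$. Therefore
$$h\sup_{i\ge j}\mu_i\le\Big(\sum_{i\ge j}\mathcal E(t_i)\Big)\sup_{i\ge j}\mu_i,$$
which forces $\mu_j=0$ for large $j$. Conversely, if $V$ is essentially bounded, then $V\in L^1(\mu)$ and $\int D\,d\mu=0$.

(a) Put $w=2\mathcal E/h^2$ and $\phi(v)=v+\int_0^\infty\min(t,v)w(t)\,dt$. For large $v=V(x)$,
$$\mathbb E_x\phi(V(Y_1))-\phi(v)=D(x)\Big(1+\int_v^\infty w\Big)-\int_0^\infty k_t(x)w(t)\,dt\le2\mathcal E(v)-h^2w(v)=0.$$
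Thus $\phi(V(Y_n))$, stopped on entering a large sublevel set, is a nonnegative supermartingale. If that set is never entered, $V(Y_n)$ converges to a finite limit. But $\mathbb P_x(\xi\le-h)$ is bounded below outside the set, by Cauchy–Schwarz. The conditional Borel–Cantelli lemma excludes convergence. So the set is hit almost surely from every point, and hence infinitely often. ∎

By Lemma 2.4, continuity and compactness, there are $m,h$ with $\mathbb E(\zeta_m^x)^+=\mathbb E(\zeta_m^x)^-\ge3h>0$ for all $x\in\mathcal C_*$. We apply Lemma 4.1 twice.

* Take $P^m$ and $V=\hat u+C\ge0$. The hypotheses follow from Lemma 3.1, whose proof also shows that $\mathbb E|\hat u(X_m^x)-u(M_mx)|\to0$ as $|x|\to\infty$.
* Take $Q^m$ on $\mathcal C_*$ and $V=|u|$. Here $\xi$ differs from $\pm\zeta_m^x$ by at most $2(\ell(M_m)+C-V(x))^+$, which gives the hypotheses.

Each of the two chains therefore visits a fixed compact set infinitely often. Their invariant Radon measures give uniformly bounded mass to the annuli $\{R\le|x|\le eR\}$.

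For a $P$-invariant Radon measure $\nu$, Lemma 3.1 now shows that
$$\kappa(\nu):=\int(P\hat u-\hat u)\,d\nu$$
converges absolutely. Since $\int(P^m\hat u-\hat u)\,d\nu=m\kappa(\nu)$,
$$\kappa(\nu)\ge0,\quad\text{with equality if and only if $\nu$ has bounded support.}\tag{4.1}$$

Lin's theorem [Li] states that a Feller kernel with $\sum_nP^nf\equiv\infty$ for some nonnegative $f\in C_c$ has a nonzero invariant Radon measure. This gives existence when $\Psi$ is continuous.

## 5. A conservation law, and the proof of Theorem 1

Fix an invariant Radon measure $\nu$. Define measures $\nu_s$ on $\mathcal C_*$ by $\nu_s(f)=\int f(e^{-s}x)\,\nu(dx)$.

By the annulus bound, this family is vaguely relatively compact. For the same reason, vague convergence within its convex hull implies convergence on all continuous functions bounded by $\mathcal E(|\log|x||)$.

**Lemma 5.1.** Let $\eta$ be a vague limit point of $\nu_s$, or of $s^{-1}\int_0^s\nu_t\,dt$, as $s\to\infty$. Then $\eta$ is $Q$-invariant, and for every admissible $W$,
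$$\eta(Q\hat W-\hat W)=\nu(P\hat W-\hat W).$$

*Proof.* For $F$ as in Lemma 3.1, dominated convergence gives
$$\nu(PF_s-F_s)=\nu_s(QF-F)+o(1),\tag{5.1}$$
and both sides are bounded for $s\ge0$. If $F$ has compact support, the left side is zero. This proves $Q$-invariance.

If $F=\hat W$, the function $F_s-F-s(F_1-F)$ is bounded and has compact support. By invariance, the left side of (5.1) is then an affine function of $s$. Being bounded, it is constant. ∎

A $Q$-invariant Radon measure that is also invariant under dilations has the form $\eta=\Lambda\otimes dr/r$, with $\Lambda$ stationary. Since $\hat u-u^+\in C_c(\mathcal C_*)$ and $\mathbb E\zeta_1^\theta=0$, formula (2.5) gives
$$\eta(Q\hat u-\hat u)=\int_{\mathbb S}\int_{\mathbb R}\mathbb E\big[(s+\zeta_1^\theta)^+-s^+\big]\,ds\,\Lambda(d\theta)=\frac{\sigma^2}2\Lambda(\mathbb S).\tag{5.2}$$

Every limit point of $s^{-1}\int_0^s\nu_t\,dt$ is dilation invariant. By Lemma 5.1 and (5.2), it gives mass $2\kappa(\nu)/\sigma^2=c_\nu$ to $\{1<|x|\le e\}$. Finally,
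$$\int_0^s\nu_t\{1<|x|\le e\}\,dt=\nu\{|x|\le e^s\}+O(1).$$
Together with Section 4, this proves Theorem 1. ∎

## 6. The ratio ergodic theorem

Let $\mathcal F_n$ be generated by the first $n$ steps. Because $ZA/\|ZA\|$ has the law of $Z$, Kolmogorov's extension theorem lets us adjoin matrices $Z_n$, each distributed as $Z$, such that
$$Z_nA_n=a_nZ_{n-1},\qquad a_n=\|Z_nA_n\|,$$
and $Z_n$ is independent of $\mathcal F_n$. Let $(\Omega,\mathbb P)$ be the space of sequences $\omega=(\Psi_n,A_n,B_n,Z_n)_{n\ge1}$, with shift $\vartheta$. Then $\vartheta^n\omega$ has law $\mathbb P$ and is independent of $\mathcal F_n$.

Let $Y_n^x$ be either $X_n^x$ on $\mathcal C$ or $M_nx$ on $\mathcal C_*$, and let $\mu$ be an invariant Radon measure for it. Choose $f_0\in C_c$ with $0\le f_0\le1$, equal to $1$ on the recurrent compact set of Section 4. Then
$$N_n^x:=\sum_{k<n}f_0(Y_k^x)\to\infty\quad\text{almost surely.}$$
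The map $T(x,\omega)=(Y_1^x,\vartheta\omega)$ preserves $\mu\otimes\mathbb P$, and this divergence shows that it is conservative.

Hopf's theorem [Aa, §2.2] gives, for each $\Phi\in L^1(\mu\otimes\mathbb P)$, an invariant function $\Phi^*$ such that
$$\frac1{N_n^x}\sum_{k<n}\Phi\circ T^k\to\Phi^*\ \text{ a.e.},\qquad \int_E\Phi^*f_0=\int_E\Phi\ \text{ for every invariant set }E.\tag{6.1}$$

*If $\Phi^*(x,\cdot)$ is $\mathcal F_\infty$-measurable for almost every $x$, then $\Phi^*$ depends only on $x$.* To see this, put $\varphi(x)=\mathbb E\arctan\Phi^*(x,\cdot)$. By martingale convergence, $\varphi(Y_n^x)\to\arctan\Phi^*(x,\omega)$. By Poincaré recurrence, $\liminf_n|\varphi(Y_n^x)-\varphi(x)|=0$ almost everywhere.

In particular, this applies whenever $\Phi$ depends only on $x$.

## 7. Proof of Theorem 2

There is a random unit vector $y$ such that, almost surely, $M_n/\|M_n\|-v_ny^T\to0$ for suitable unit vectors $v_n$. In the proximal case (I), this is classical [BL, Ch. III].

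In case (P) it follows from Birkhoff's contraction theorem. The transposes do not expand the Hilbert metric of the open positive cone, and infinitely many blocks have entries in $[c,1/c]$. So the nested cones $M_n^T\mathbb R_+^d$ shrink to a ray $\mathbb R_+y$, and $y$ has positive coordinates.

Thus $|\langle x,y\rangle|=\lim|M_nx|/\|M_n\|$ has the law of $|Zx|$. In particular it is almost surely nonzero, and (2.2) and (2.4) hold with $y^T$ in place of $Z$. For $x,x'\in\mathcal C_*$, almost surely
$$|M_nx'-\tau M_nx|=o(|M_nx|),\qquad \tau=\tau(x,x')=\frac{\langle x',y\rangle}{\langle x,y\rangle}.\tag{7.1}$$

### 7.1 Dilation invariance

**Lemma 7.1.** Every $Q$-invariant Radon measure $\eta$ on $\mathcal C_*$ is dilation invariant.

*Proof.* Apply Section 6 to a countable dense family of test functions. For $\eta$-almost every $x$, the measures $(N_n^x)^{-1}\sum_{k<n}\delta_{M_kx}$ converge vaguely, almost surely, to a deterministic Radon measure $\eta_x$. Moreover $\eta_x(f_0)=1$ and $\eta=\int\eta_x\,f_0(x)\,\eta(dx)$.

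Fix such an $x$. Let $\mathcal H$ be the closed group of nonzero scalars that map $\eta_x$ to a multiple of itself. By the Markov property, for every $m$ and almost every value $g$ of $M_m$, the walk started at $gx$ also has limit $\eta_x$. By (7.1), its limit is proportional to the image of $\eta_x$ under $\tau(x,gx)$. Hence
$$\langle gx,y\rangle/\langle x,y\rangle\in\mathcal H$$
for almost every independent pair $(g,y)$. We claim that $\mathcal H\supset(0,\infty)$.

* In case (I) with $d\ge2$, choose a typical $g$ with $gx\notin\mathbb Rx$. The ratio has no atoms, since $\langle gx-tx,y\rangle\ne0$ almost surely for each $t$. So the closed group $\mathcal H$ is uncountable, which proves the claim.
* If $d=1$, the ratio is $g$, and nonarithmeticity proves the claim.
* In case (P), fix a typical $y$. By continuity the ratio lies in $\mathcal H$ for every $g\in\Gamma$. For positive $g$, the quotient $\langle g^{n+1}x,y\rangle/\langle g^nx,y\rangle$ tends to the spectral radius. Nonarithmeticity again proves the claim.

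So dilation by $e^s$ multiplies $\eta_x$ by $e^{s\gamma(x)}$, for some real $\gamma(x)$. The annulus bound for $\eta$ gives $\sup_{s\in\mathbb R}\int e^{s\gamma(x)}f_0(x)\,\eta(dx)<\infty$. Therefore $\gamma=0$ almost everywhere for $f_0\eta$. ∎

### 7.2 The angular measure

By Lemmas 5.1 and 7.1 and (5.2), every limit point of $\nu_s$ is $\Lambda\otimes dr/r$, with $\Lambda$ stationary of mass $c_\nu$. If the stationary probability is unique, (1.1) follows.

In general, take Birkhoff-generic starting points $x,x'$ for two ergodic stationary probabilities. By (7.1), the two measures are equal if $\tau>0$ has positive probability. They are reflections of each other if $\tau<0$ has positive probability.

So the only remaining situation is case (I) with exactly two ergodic measures, $\Lambda_+$ and its reflection $\Lambda_-$. Then $\tau(x,x')>0$ almost surely for any two $\Lambda_+$-generic points. By Fubini's theorem, we can choose the sign of $y$ so that $y$ lies in the cone
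$$\mathcal K=\{z:\langle x,z\rangle\ge0\text{ for all }x\in\operatorname{supp}\Lambda_+\}.$$
This cone is invariant under the transposes. It contains no line, because $\operatorname{supp}\Lambda_+$ spans $\mathbb R^d$.

In the rest of this subsection, $y$ is an independent copy with this sign convention. Put $a=|A^Ty|$ and $y'=A^Ty/a$. Then $y'$ has the law of $y$, $|\log a|\le\ell$, and $\mathbb E\log a=0$ because $Qu=u$.

**Lemma 7.2.** There is an admissible $W$ that equals $u$ on the rays through $\operatorname{supp}\Lambda_+$ and vanishes on the opposite rays.

*Proof.* Put
$$q_n=\sup\big\{\mathbb P\big(\langle M_nx,z\rangle\langle M_nx,z'\rangle\le0\big):x\ne0,\ z,z'\in\mathcal K\setminus\{0\}\big\}.$$
We first show that $q_n=O(n^{-4})$. Take unit vectors $x,z,z'$, and fix $x_+\in\operatorname{supp}\Lambda_+$. We have
$$\big|\langle M_kx,z\rangle\langle M_kx_+,z'\rangle-\langle M_kx,z'\rangle\langle M_kx_+,z\rangle\big|\le s_1(M_k)s_2(M_k).$$
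Suppose the four events $\mathcal G_k$ corresponding to these coefficients occur. Then both products have modulus at least $e^{-8\epsilon k}$, while the right side is at most $e^{-9\epsilon k}$. The coefficients involving $x_+$ are positive, so the other two have the same sign.

Now choose four disjoint blocks of length $k=\lfloor n/4\rfloor$. Given the matrices outside one block, sign disagreement for $M_n$ is sign disagreement for that block, with new data $x\ne0$ and $z,z'\in\mathcal K$. Either some block has all $\ell_i\le\delta k$, or each block contains a larger step. Lemma 2.2 gives
$$q_n\le Ck^{-5}+\big(k\,\mathbb P(\ell>\delta k)\big)^4=O(n^{-4}).$$

Define
$$H(x)=\mathbb P(\langle x,y\rangle>0),\qquad W_0(x)=\mathbb E[\log\langle x,y\rangle;\langle x,y\rangle>0],\qquad W_n=Q^nW_0.$$
Then $QH=H$ and $W_n(e^sx)=W_n(x)+sH(x)$. Each $W_n$ has the required values on the two invariant families of rays.

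Put $D_n(x,z)=\mathbb P(\langle M_nx,z\rangle>0)-H(x)$. Since $\mathbb ED_n(x,y)=0$, we have $|D_n(x,z)|\le q_n$ for $z\in\mathcal K\setminus\{0\}$. Since $\mathbb E\log a=0$,
$$W_{n+1}(x)-W_n(x)=\mathbb E[\log a\cdot D_n(x,y')].\tag{7.2}$$
So $W_n$ converges uniformly to a function $W$ with $QW=W$.

It remains to check (3.1). Let $x\in\mathbb S$ and $|x'-x|\le e^{-t}$. The signs of $\langle x,y\rangle$ and $\langle x',y\rangle$ can differ only if $|\langle x,y\rangle|\le e^{-t}$. Hence, by (2.2) and (2.4),
$$|H(x')-H(x)|\le G(t),\qquad |W_0(x')-W_0(x)|\le\mathcal E(t).$$
The direction of $M_n^Ty'$ has the law of $y$, so also $\mathbb E|D_n(x',y')-D_n(x,y')|\le2G(t)$.

In (7.2), split according to whether $\ell>t/(n+1)^2$. This gives
$$|(W-W_0)(x')-(W-W_0)(x)|\le CtG(t)+2\sum_{n\ge0}q_n\,\mathbb E\big[\ell;\ \ell>t/(n+1)^2\big].$$
The last sum is nonincreasing in $t$, and its integral is $\mathbb E\ell^2\sum_n(n+1)^2q_n<\infty$. ∎

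Let $\eta=(c_+\Lambda_++c_-\Lambda_-)\otimes dr/r$ be a limit point of $\nu_s$. Lemma 5.1 and (5.2) give
$$c_+=\frac2{\sigma^2}\,\nu(P\hat W-\hat W),\qquad c_-=c_\nu-c_+.$$
The limit point is therefore unique, which proves (1.1).

### 7.3 Linear forms

In case (P), the set $\{x\in\mathcal C:a\le\langle x,z\rangle\le b\}$ is compact in $\mathcal C_*$, so (1.2) follows from (1.1).

In case (I), take $|z|=1$ and put
$$E_{s,k}=\{x:e^{s+k}\le|x|<e^{s+k+1},\ |\langle x,z\rangle|\le e^s\}.$$
It suffices to bound $\nu(E_{s,k})$ by a summable sequence in $k$, uniformly in $s\ge0$. The restrictions of $\nu_s$ to the slab $\{a<\langle x,z\rangle\le b\}$ are then tight, and (1.1) gives (1.2).

Let $k$ be large and $n=\lfloor ck\rfloor$, with $c$ small. Write $P=P'+P''$ according to whether $L\le\delta n$ or $L>\delta n$. By invariance,
$$\nu=\nu(P')^n+\sum_{j<n}\nu P''(P')^j.\tag{7.3}$$
Consider $j\le n$ steps from $x$, all with $L_i\le\delta n$, that end in $E_{s,k}$. By Lemma 3.1(a), $|\log^+|x|-s-k|\le Cn^2$. By Lemma 2.1, such paths with $\sum L_i>(\mathbb EL+1)n$ have probability $O(n^{-5})$.

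For the remaining paths, $|\log^+|x|-s-k|\le Cn$. If $c$ is small, (3.3) gives
$$|X_j^x-M_jx|\le e^{Cn+\alpha(s+k)}\le e^{-2n}|X_j^x|.$$
It follows that $|\langle M_jx,z\rangle|\le e^{-n}\|M_j\|\,|x|$, which excludes $\mathcal G_j(x/|x|,z^T)$. These paths therefore have probability at most $b_j$, and at most $Cn^{-5}$ if $j=n$.

For an interval $J$ of length $l\ge1$, the annulus bound and Lemma 3.1(a) give
$$\nu\{\log^+|x|\in J\}\le Cl,\qquad \nu P''\{\log^+|x|\in J\}\le C\,\mathbb E[l+L;L>\delta n].$$
Substituting in (7.3),
$$\nu(E_{s,k})\le Cn^{-2}+C\,\mathbb E[L;L>\delta n]\sum_jb_j.$$
This is summable in $k$, and Theorem 2 is proved. ∎

## 8. Proof of Theorem 3(a) and (b)

Let $\nu\ne0$ be an invariant Radon measure, and use Section 6 with $Y_n^x=X_n^x$. Define
$$\Delta(x,\omega)=\log^+|Z_1X_1^x|-\log^+|Z_0x|-\log a_1.$$

**Step 1: $\Delta$ is integrable, with integral $\kappa(\nu)$.** Put $t=\log^+|x|$. On $\{L_1\le\beta t\}$,
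$$\Delta=\big(\log|Z_1X_1^x|-\log|Z_1A_1x|\big)+\log^-|Z_1X_1^x|-\log^-|Z_0x|.$$
By (3.2), (2.4) and (2.2), this event contributes at most $\mathcal E(t)$ to $\mathbb E|\Delta|$. On its complement, $\mathbb E(|\Delta|\mid\mathcal F_1)\le CL_1$. Hence $\mathbb E|\Delta|\le\mathcal E(t)$, and $\Delta\in L^1(\nu\otimes\mathbb P)$.

By (2.3), $\mathbb E\Delta=PU-U$, where $U(x)=\mathbb E\log^+|Zx|$. By (2.2), $|U-\hat u|\le\mathcal E(\log^+|x|)$, so $U-\hat u\in L^1(\nu)$. Therefore
$$\int\Delta\,d(\nu\otimes\mathbb P)=\kappa(\nu).\tag{8.1}$$

**Step 2: removing the auxiliary matrices.** Put $J_n^x=\log^+|X_n^x|-S_n$. Telescoping gives
$$\Sigma_n:=\log^+|Z_0x|+\sum_{k<n}\Delta\circ T^k=\log^+|Z_nX_n^x|-\log\|Z_nM_n\|.$$
Since $Z_n$ is independent of $\mathcal F_n$, (2.2) gives $\mathbb E(|\Sigma_n-J_n^x|\mid\mathcal F_n)\le C$. Thus, for almost every $x$, $J_n^x/N_n^x\to\Delta^*$ in probability. So $\Delta^*$ is $\mathcal F_\infty$-measurable, and by Section 6 it depends only on $x$.

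The convergence is in fact almost sure, because
$$1\wedge|J_n^x/N_n^x-\Delta^*(x)|\le C/N_n^x+\mathbb E\big(1\wedge|\Sigma_n/N_n^x-\Delta^*(x)|\ \big|\ \mathcal F_n\big).$$
The last term tends to zero almost surely by Hunt's lemma: if uniformly bounded variables $\xi_n$ tend to zero almost surely, then so does $\mathbb E(\xi_n\mid\mathcal F_n)$.

**Step 3: $\Delta^*>0$ almost everywhere.** Let $\nu'$ be the restriction of $\nu$ to the invariant set $\{\Delta^*\le0\}$. It is an invariant Radon measure. By (8.1) applied to $\nu'$, and by (6.1),
$$\kappa(\nu')=\int\Delta^*f_0\,d\nu'\le0.$$
By (4.1), the support of $\nu'$ is compact. Since $\Psi$ is continuous, it maps this support into itself almost surely. Condition (U) forces $\nu'=0$.

**Step 4: all starting points.** Fix a typical $x_0$. Then $J_n^{x_0}\to\infty$ almost surely. By (Lip), for every $R$,
$$\sup_{|x|\le R}|X_n^x-X_n^{x_0}|=o(1+|X_n^{x_0}|).$$
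Hence $J_n^x-J_n^{x_0}\to0$. For $f\in C_c(\mathcal C)$, uniform continuity also gives $|f(X_n^x)-f(X_n^{x_0})|\le o(1)f_1(X_n^{x_0})$ for large $n$, with a suitable $f_1\in C_c(\mathcal C)$. Applying (6.1) to $f_1$, we obtain
$$\sup_{|x|\le R}\Big|\sum_{k<n}f(X_k^x)-\sum_{k<n}f(X_k^{x_0})\Big|=o(N_n^{x_0})\quad\text{almost surely.}\tag{8.2}$$

The ratio limits therefore exist for every $x$ and do not depend on $x$. By (6.1) and (8.1), they are
$$\frac1{N_n^x}\sum_{k<n}f(X_k^x)\to\frac{\nu(f)}{\nu(f_0)},\qquad \frac{J_n^x}{N_n^x}\to\frac{\kappa(\nu)}{\nu(f_0)}>0.\tag{8.3}$$
The first limit determines $\nu$ up to a scalar. This proves (a).

For every $k$ we have $-S_k\le J_k^x$. At the last $k<n$ with $f_0(X_k^x)>0$, we have $-S_k\ge J_k^x-C$ and $N_k^x\ge N_n^x-1$. So (8.3) implies $I_n\sim J_n^x$. Since $\kappa(\nu)=\sigma^2/2$ when $c_\nu=1$, part (b) follows. ∎

## 9. Proof of the local limit theorem

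Put $c_*=\sqrt{2/(\pi\sigma^2)}$. We first prove the averaged statement
$$n^{-1/2}\sum_{k<n}P^kf(x)\to2c_*\nu(f)\qquad(f\in C_c(\mathcal C)).\tag{9.1}$$
We may assume $0\le f\le1$. By part (b) and Lemma 2.4, $n^{-1/2}\sum_{k<n}f(X_k^x)$ converges in law to $2\nu(f)|\mathcal N|/\sigma$, where $\mathcal N$ is standard normal.

By (8.2), there is $C$ such that $\mathbb P(\sum_{k<n}f(X_k^x)>C\sqrt n)\le1/2$ for all $n$ and all $x\in\operatorname{supp}f$. The strong Markov property extends this bound to all $x$, and then bounds the probability of exceeding $j(C\sqrt n+1)$ by $2^{-j}$. This gives uniform integrability, and hence (9.1).

Fix a closed ball $K$ in $\mathcal C$, and put
$$\Theta_n=\max_{0\le k\le n}\sqrt{k+1}\,\|P^k\mathbf 1_K\|_\infty.$$
We will bound the error terms by $o(\Theta_n/\sqrt n)$, and deduce from this that $\Theta_n$ is bounded. Let $V=\hat u+C\ge0$ as in Section 4, and write $v=\log^+|x|$.

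**Step 1.** *For $m\ge1$ and $s>0$, we have*
$$\sup_{V(x)\ge s}\mathbb P(X_m^x\in K)+\sup_x\mathbb P(X_m^x\in K,\ S_m\ge s)\le C\,\Theta_m\sqrt m/s^2.\tag{9.2}$$

For $k\ge1$ and $h>0$,
$$\mathbb P(S_k\ge h)\le Ck/h^2,\qquad \mathbb P(V(X_k^x)<0.9h)\le Ck/h^2\quad\text{if }V(x)\ge h.\tag{9.3}$$
The first bound is Chebyshev's inequality. For the second, we may assume $k\le ch^2$. Stop when $V$ first falls below $0.9h$. Before that time the drift per step has modulus at most $\mathcal E(0.9h)\le C/h$, so the total drift is at most $h/20$. The martingale part has variance at most $Ck$, and Chebyshev's inequality applies again.

Put $t_j=m-\lfloor2^{-j}m\rfloor$, and let $j_*$ be the first index with $t_{j_*}=m$. The bound (9.2) is trivial for $s\le C\sqrt m$. We may therefore assume $0.9^{j_*}s>\max_KV$.

In the first event of (9.2), there is $j<j_*$ with $V(X_{t_j}^x)\ge0.9^js$ and $V(X_{t_{j+1}}^x)<0.9^{j+1}s$. In the second, there is $j<j_*$ with $\log\|M_{t_j,t_{j+1}}\|\ge0.9^js/10$. Apply (9.3) to that block and the definition of $\Theta_m$ to the remaining time. Both probabilities are at most
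$$C\sum_{j\ge0}\frac{2^{-j}m}{0.81^js^2}\cdot\frac{\Theta_m}{\sqrt{2^{-j}m}}\le\frac{C\,\Theta_m\sqrt m}{s^2},$$
because $2^{-1/2}<0.81$.

**Step 2.** *Uniformly in $x\in\mathcal C$,*
$$\log^+|X_n^x|\ge S_n+\max(v,I_n)-o_{\mathbb P}(\sqrt n).\tag{9.4}$$

The limit law of $I_n/\sqrt n$ is continuous. So $\limsup_n\sup_x\mathbb P(|v-I_n|\le\gamma\sqrt n)\to0$ as $\gamma\to0$, and it suffices to treat the following two events for fixed $\gamma>0$.

On $\{v<I_n-\gamma\sqrt n\}$, condition (Lip) gives $|X_n^x-X_n^0|\le e^{S_n+v}$. By part (b), this is negligible compared with $\max(1,|X_n^0|)=e^{S_n+I_n+o_{\mathbb P}(\sqrt n)}$.

On $\{v>I_n+\gamma\sqrt n\}$, Proposition 2.3 gives $|M_nx|=e^{S_n+v+O_{\mathbb P}(1)}$. Applied conditionally on $M_k$, it also gives
$$\mathbb P\big(\log\|M_{k,n}\|\ge S_n-S_k+t\big)\le G(t).$$
Now use $t^2G(t)\to0$, the bound $\max_{k\le n}\log^+B_k=o_{\mathbb P}(\sqrt n)$, and (3.3) with $\alpha=0$. They give $|X_n^x-M_nx|\le e^{S_n+I_n+o_{\mathbb P}(\sqrt n)}$, which is negligible compared with $|M_nx|$. This proves (9.4).

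**Step 3.** *For every fixed $R$,*
$$\sup_x\mathbb P\big(X_n^x\in K,\ S_n+v\ge-R\big)=o(\Theta_n/\sqrt n).\tag{9.5}$$

Fix $\gamma\in(0,1/2)$. Put $s=\gamma\sqrt n$, $m=\lfloor\gamma^3n\rfloor$, $k=n-m$ and $Y=V(X_k^x)$. On the event in (9.5), at least one of the following holds:

* $Y>s$;
* $Y\le s$ and $\log\|M_{k,n}\|\ge s$;
* $Y\le s$ and $S_k+v\ge-s-R$.

Condition on $\mathcal F_k$, and use (9.2) in the first two cases. The probability is at most
$$C\,\Theta_n\sqrt m\;\mathbb E\big[\max(Y,s)^{-2}\big]+\frac{\Theta_n}{\sqrt m}\,\mathbb P(Y\le s,\ S_k+v\ge-s-R).\tag{9.6}$$

By Lemma 2.4 and the reflection principle, $(S_k+I_k,I_k)/(\sigma\sqrt k)$ converges to the law with bounded density $\sqrt{2/\pi}\,(a+b)e^{-(a+b)^2/2}$ on the positive quadrant. By (9.4), $Y\ge S_k+I_k-o_{\mathbb P}(\sqrt n)$. So the expectation in (9.6) is at most $(C/\gamma+o(1))/n$.

On the last event in (9.6), outside a set of probability $o(1)$, (9.4) gives $S_k+I_k\le2s$ and $|S_k+v|\le2s$. These imply $|I_k-v|\le4s$. The rescaled pair thus lies in a rectangle of area $O(\gamma^2)$. Convergence to a continuous distribution function is uniform, so this has probability at most $C\gamma^2+o(1)$, uniformly in $x$.

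Both terms of (9.6) are therefore at most $(C\sqrt\gamma+o(1))\,\Theta_n/\sqrt n$. Letting $\gamma\to0$ proves (9.5).

**Step 4: conclusion.** Let $0\le f\le\mathbf 1_K$. Let $g\in C_c(\mathcal C)$ be nonnegative, with $g(x')\ge f(x)$ whenever $|x-x'|\le\rho$, for some $\rho>0$. Fix $z\in\mathcal C$, and choose $R$ with $(1+|z|)e^{-R}\le\rho$.

By (Lip), $S_n+v<-R$ implies $|X_n^x-X_n^z|\le\rho$. So (9.5) gives
$$\|P^nf\|_\infty\le P^ng(z)+o(\Theta_n/\sqrt n).\tag{9.7}$$
The left side is nonincreasing in $n$. Take $f=\mathbf 1_K$, average (9.7) over the times in $[n/2,n]$, and use (9.1). We obtain
$$\sqrt{n+1}\,\|P^n\mathbf 1_K\|_\infty\le C+o(\Theta_n).$$
Hence $\Theta_n\le C+\Theta_n/2$. Thus $\Theta_n$ is bounded, and the error in (9.7) is $o(n^{-1/2})$.

Now let $f$ be continuous. We can choose $g$ with $\nu(g)$ arbitrarily close to $\nu(f)$. Then (9.1) and (9.7) give $n^{-1/2}\sum_{k<n}\|P^kf\|_\infty\to2c_*\nu(f)$. By the monotone density theorem,
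$$\sqrt n\,\|P^nf\|_\infty\to c_*\nu(f).\tag{9.8}$$
This is the required upper bound for $\sqrt n\,P^nf(z)$.

For the lower bound, fix $\gamma>0$ and apply (9.7) with $((f-\gamma)^+,f)$ in place of $(f,g)$. By (9.8),
$$\liminf_n\sqrt n\,P^nf(z)\ge c_*\nu\big((f-\gamma)^+\big).$$
Let $\gamma\to0$. Since $K$ was arbitrary, Theorem 3(c) follows by linearity. ∎

## 10. Remarks on the hypotheses

**Condition (U) for affine maps.** Suppose that $K$ is compact, nonempty and almost surely invariant. In cases (I) and (S), two distinct points $x,x'\in K$ would make $M_n(x-x')$ bounded. In case (P), a nonzero $x\in K$ would make $|M_nx|\le|X_n^x|$ bounded. Both contradict Proposition 2.3 and Lemma 2.4. So $K$ consists of a common fixed point.

**The moment order is optimal.** Take $\Psi x=\max(Ax,B)$ on $\mathbb R_+$, with $B\ge1$ and $\xi=\log A$ centered. In the coordinate $y=\log x$, invariance applied to $(t-y)^+$ gives
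$$\int\mathbb E\big[(t-y-\xi)^+-(t-y)^+\big]\,\nu(dy)=\int\mathbb E\big(\min(t,\log B)-y-\xi\big)^+\,\nu(dy).$$
Suppose that the translates of $\nu$ converge to a positive multiple of $dy$. Then the left side is bounded in $t$ exactly when $\mathbb E\xi^2<\infty$. The right side is bounded exactly when $\mathbb E((\log B-\xi)^+)^2<\infty$.

Such convergence therefore fails if $\xi$ is bounded and $\mathbb E\log^2B=\infty$. It also fails if $B=1$ and $\xi$ is bounded below with infinite variance.

**Some structural assumption on $\Gamma$ is necessary.** Three independent copies of a critical one-dimensional affine recursion without a fixed point form a diagonal system satisfying (H1)–(H3). By Theorem 3(c), it lies in a given compact set at time $n$ with probability $O(n^{-3/2})$. It is therefore transient.
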